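# Uniform mixing occurs over $\mathbb Z_n^d$ for every $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mullin conjectured that for $n\ge5$ no Cayley graph over $\mathbb Z_n^d$ admits uniform mixing. We disprove this for every $n$, by building ring-linear codes whose homogeneous weights satisfy prescribed congruences. We also construct abelian Cayley graphs with uniform mixing that have irrational eigenvalues and whose transition matrices have transcendental eigenvalues. This answers a problem of Coutinho and Guo in the negative. In the opposite direction, we prove that no cycle of odd length $p^aq^b>3$ admits uniform mixing.

## 1. Introduction

A simple graph with adjacency matrix $A$ admits *uniform mixing* at time $t$ if all entries of $U(t)=e^{itA}$ have the same absolute value. Such a graph is necessarily connected. We consider four statements.

* **(M)** Mullin's conjecture [17]: if $n\ge5$, no Cayley graph over $\mathbb Z_n^d$ admits uniform mixing.
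* **(I)** The integrality conjecture, recorded in [3]: an abelian Cayley graph with uniform mixing has integer eigenvalues.
* **(R)** Coutinho and Guo [6, Open Problem 3.1]: if a graph admits uniform mixing at time $t$, then the eigenvalues of $U(t)$ are roots of unity.
* **(C)** The conjecture of Ahmadi, Belk, Tamon and Wendler [1]: no cycle other than $C_3$ and $C_4$ admits uniform mixing.

**Previous results.** Many examples over $\mathbb Z_n^d$ are known for $n=2,3,4$; see Chan [5], Mullin [17], and Godsil and Zhan [10]. Statement (R) holds for strongly regular graphs (Kang [14]).

Godsil, Mullin and Roy [9] proved (C) for even lengths and for prime lengths. In 2026, $C_9$ was excluded by Cao and Zhu [4] and by Gray, Patel and Young [11]. The former paper poses the prime power case, and the latter identifies $C_{21}$ as the next open case.

**New results.**

**Theorem 1.** *Suppose that either*

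1. *$n$ is an odd prime, $d\ge4$ is even, and $t=2\pi/n^2$; or*
2. *$n\ge2$ is arbitrary, $d\ge24\log_2n+20$ is even, and $t=2\pi/n^3$.*

*Then some Cayley graph over $\mathbb Z_n^d$ with integer eigenvalues admits uniform mixing at time $t$.*

**Theorem 2.** *In either case of Theorem 1, suppose that $n\notin\{2,3,4,6\}$. Then some Cayley graph over $\mathbb Z_n^d$ with an irrational eigenvalue admits uniform mixing at time $t$, and its matrix $U(t)$ has a transcendental eigenvalue.*

Thus (M) fails for every $n\ge5$, and (I) and (R) are false. All three fail on $625$ vertices. The restriction in Theorem 2 is necessary, because every Cayley graph over $\mathbb Z_n^d$ has integer eigenvalues when $n\in\{2,3,4,6\}$.

**Theorem 3.** *Let $n>3$ be odd.*

1. *If $n$ has at most two distinct prime divisors, then $C_n$ does not admit uniform mixing.*
2. *If Schanuel's conjecture holds, the same is true without the restriction on prime divisors.*

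Theorem 3 does not settle (C) unconditionally. Together with [9], it leaves $C_{105}$ as the first open case. Mullin's separate conjecture that $e^{it}$ itself is a root of unity is not affected by our examples.

One version of the preprint [3] announces a classification of the integral abelian Cayley graphs with uniform mixing. As I recall its conclusion, it allows only groups of exponent $2$, $3$ or $4$. Theorem 1 contradicts that conclusion, so Section 3 gives the example over $\mathbb Z_5^4$ in a form that can be checked by hand.

**Method.** Byrne, Kiermaier and Sneyd [2] use Honold's character formula for the homogeneous weight [13] to pass between weights of codes and spectra of Cayley graphs. They then exploit divisibility and the minimal ideals of the ring. We use this correspondence constructively: instead of requiring two weights, we prescribe the weights modulo an integer. For cycles, the vanishing of character sums over minimal ideals supplies the obstruction.

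## 2. Weights, eigenvalues and bent functions

Put $\zeta=e^{2\pi i/n}$ and $G=\mathbb Z_n^d$. For a function $f$ on $G$, write
$$\hat f(\xi)=\sum_{z\in G}f(z)\zeta^{\xi\cdot z}.$$
If $S=-S\subseteq G\setminus\{0\}$, the Cayley graph with connection set $S$ has eigenvalues $\lambda(\xi)=\widehat{1_S}(\xi)$, and
$$U(t)_{z,z'}=\frac1{|G|}\sum_{\xi\in G}e^{it\lambda(\xi)}\zeta^{\xi\cdot(z-z')}.$$
A function $\varphi$ on $G$ is *bent* if $|\varphi|=1$ and $|\hat\varphi|=|G|^{1/2}$ everywhere. So uniform mixing at time $t$ means exactly that $e^{it\lambda}$ is bent, as observed in [3].

The normalized homogeneous weight on $\mathbb Z_n$ is
$$w(x)=1-\frac1{|\mathbb Z_n^\times|}\sum_{u\in\mathbb Z_n^\times}\zeta^{ux}.$$
If $O$ is the orbit of $s\in G$ under multiplication by units, then
$$\widehat{1_O}(\xi)=|O|\,\bigl(1-w(\xi\cdot s)\bigr).\tag{1}$$
Thus, when $S$ is a union of orbits, the eigenvalues are read off from the homogeneous weights in the code whose generator columns represent those orbits.

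The number (1) is an algebraic integer fixed by the Galois group, so it lies in $\mathbb Z$. Hence **an integer-valued function invariant under units has an integer-valued Fourier transform**, which is again invariant under units.

We need a bent function with this invariance. Every $y\in\mathbb Z_n$ can be written as $\delta u$, where $\delta=\gcd(y,n)$ and $u$ is a unit determined modulo $n/\delta$. Define $y^*=\delta u^{-1}$. The map $y\mapsto y^*$ is a well-defined involution, and $(uy)^*=u^{-1}y^*$ for every unit $u$. Therefore $xy^*$ is unchanged when $(x,y)$ is multiplied by a unit.

Write $d=2r$. Regard $G$ as a product of $r$ *planes* $\mathbb Z_n^2$, and write $\xi=(x_1,y_1,\dots,x_r,y_r)$. The following is an instance of the Maiorana–McFarland construction [15].

**Lemma 4.** *Let $c_1,\dots,c_r$ be units, and let $g:\mathbb Z_n^r\to\mathbb C$ satisfy $|g|=1$. Then*
$$\varphi(\xi)=g(y_1,\dots,y_r)\,\zeta^{\sum_hc_hx_hy_h^*}$$
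*is bent.*

*Proof.* In $\hat\varphi(z_1,z_1',\dots,z_r,z_r')$, sum first over $x_1,\dots,x_r$. The inner sum vanishes unless $c_hy_h^*+z_h=0$ for all $h$. Exactly one $(y_1,\dots,y_r)$ satisfies these equations, and its contribution has absolute value $n^r$. ∎

## 3. Proof of Theorem 1 for an odd prime

Let $n=p$ be an odd prime, and first take $d=4$. Define
$$S=\bigl\{(\alpha,\alpha a,\beta,\beta b):\ \alpha,\beta\in\mathbb Z_p^\times,\ \ a,b\in\{0,\dots,p-1\},\ \ a+b<p\bigr\},$$
where the inequality is between integers. This set is invariant under units, so the graph has integer eigenvalues.

Let $e_a(x,y)$ be $1$ if $x+ay=0$ in $\mathbb Z_p$, and $0$ otherwise. Summing over $\alpha$ and $\beta$ gives
$$\lambda(\xi)=\sum_{a+b<p}\bigl(pe_a(x_1,y_1)-1\bigr)\bigl(pe_b(x_2,y_2)-1\bigr).$$
There are $p(p+1)/2$ pairs $(a,b)$. A given $a$ occurs in $p-a$ of them, and a given $b$ in $p-b$. Hence
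$$\lambda(\xi)\equiv\frac{p(p+1)}2+p\sum_a a\,e_a(x_1,y_1)+p\sum_b b\,e_b(x_2,y_2)\pmod{p^2}.$$

We claim that $\sum_a a\,e_a(x,y)\equiv-xy^*\pmod p$. There are three cases.

* If $y\ne0$, only $a=-x/y$ contributes.
* If $y=0$ and $x\ne0$, nothing contributes.
* If $x=y=0$, the sum is $p(p-1)/2\equiv0$.

It follows that
$$\lambda(\xi)\equiv\frac{p(p+1)}2-p\,(x_1y_1^*+x_2y_2^*)\pmod{p^2}.\tag{2}$$
By Lemma 4, $e^{2\pi i\lambda/p^2}$ is bent.

For $d=2r>4$, place a copy of $S$ on planes $h$ and $h+1$ for each $1\le h<r$, and take the union. The copies are disjoint. Adding their congruences (2) gives a function as in Lemma 4, with $g$ constant and every $c_h\in\{-1,-2\}$. These are units because $p$ is odd. ∎

**Example.** For $p=5$ and $d=4$, the graph has $625$ vertices and valency $240$. Give a nonzero pair $(x,y)$ the label $-x/y\in\{0,\dots,4\}$ if $y\ne0$, and the label $5$ if $y=0$. The spectrum is as follows.

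| $(x_1,y_1)$ and $(x_2,y_2)$ | Eigenvalue | Number of $\xi$ |
|---|---|---|
| both zero | $240$ | $1$ |
| one zero, the other labelled $a$ | $40-20a$ | $8$ for each $a$ |
| labels $a,b$ with $a+b<5$ | $5(a+b)-10$ | $16$ for each $(a,b)$ |
| labels $a,b$ with $a+b\ge5$ | $5(a+b)-35$ | $16$ for each $(a,b)$ |

Modulo $25$, every eigenvalue is $15$ plus five times the sum of its labels, in agreement with (2). The graph mixes uniformly at time $2\pi/25$.

## 4. Arbitrary moduli and irrational eigenvalues

### Proof of Theorem 1(2)

Put $M=n^3$. We first find integer edge multiplicities that give the desired spectrum modulo $M$. We then replace them by a simple graph.

**Step 1: multiplicities on a plane.** Let $F(x,y)\in\{0,\dots,n-1\}$ represent $xy^*$. Since $F$ is invariant under units, so is $\hat F$, and $\hat F$ is integer-valued. Since $F$ is even, the Fourier transform of $\hat F$ is $n^2F$.

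Define $m:\mathbb Z_n^2\to\{0,\dots,M-1\}$ by $m(0)=0$ and $m(z)\equiv-\hat F(z)\pmod M$ for $z\neq0$. Then $m$ is invariant under units, and
$$-\hat m(x,y)\equiv n^2F(x,y)-\hat F(0)\pmod M.\tag{3}$$
Indeed, the two sides are integers whose difference lies in $M\mathbb Z[\zeta]$.

**Step 2: blocks.** Let $k=\lceil3\log_2n\rceil+1$. The hypothesis on $d$ gives $r\ge4k+2$. Group the $r$ planes into $2k+1$ blocks, each containing at least two planes. Thus
$$G=\prod_{l\in\mathbb Z_{2k+1}}B_l,\qquad M\text{ divides }|B_l|.$$
The sum of a character over $B_l\setminus\{0\}$ is either $|B_l|-1$ or $-1$. In both cases it is congruent to $-1$ modulo $M$.

For $z\in B_l$, put $m_l(z)=m(z')$ if $z$ has exactly one nonzero plane component $z'$, and $m_l(z)=0$ otherwise. Then $\hat m_l$ is the sum of $\hat m(x_h,y_h)$ over the planes $h$ in $B_l$.

**Step 3: a simple graph.** Since $2^{k-1}\ge M$, we can choose distinct subsets $T_1,\dots,T_{M-1}$ of $\{1,\dots,k\}$, all of odd size. Let $S_{l,j}$ consist of the $z\in G$ whose block components satisfy:

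* $m_l(z_l)\ge j$, so that in particular $z_l\ne0$;
* $z_{l+h}\ne0$ for every $h\in T_j$;
* all other block components are zero.

The nonzero blocks of such a $z$ form the set $\{l\}\cup(l+T_j)$. This set determines $l$, because $l'-l$ and $l-l'$ cannot both lie in $\{1,\dots,k\}$ modulo $2k+1$. It then determines $j$. So the sets $S_{l,j}$ are pairwise disjoint.

Let $S$ be their union. It avoids $0$ and is invariant under units, so it defines a simple Cayley graph with integer eigenvalues.

A character sum over $S_{l,j}$ is a product of integer factors, one for each nonzero block. Since $|T_j|$ is odd,
$$\widehat{1_{S_{l,j}}}(\xi)\equiv-\sum_{z\in B_l,\ m_l(z)\ge j}\zeta^{\xi\cdot z}\pmod M.$$
Sum over $j$ and $l$, and apply (3):
$$\lambda(\xi)\equiv-\sum_{h=1}^r\hat m(x_h,y_h)\equiv n^2\sum_{h=1}^rF(x_h,y_h)-r\hat F(0)\pmod M.$$
Hence $e^{2\pi i\lambda/M}$ is a constant multiple of $\zeta^{\sum_hx_hy_h^*}$, which is bent by Lemma 4. ∎

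### Proof of Theorem 2

In both constructions, every element of $S$ has at least two nonzero plane components. So $S$ contains neither of the distinct elements $\pm(0,1,0,\dots,0)$. Add them to $S$. The new eigenvalues are
$$\lambda'(\xi)=\lambda(\xi)+2\cos(2\pi y_1/n).$$
Thus $e^{it\lambda'}$ is $e^{it\lambda}$ multiplied by a function of $y_1$ of absolute value one. Lemma 4 still applies, so the new graph mixes uniformly at time $t$.

When $y_1=1$, the number $\lambda'(\xi)$ is an algebraic irrational, since $n\notin\{2,3,4,6\}$. As $t/\pi$ is a nonzero rational, $e^{it\lambda'(\xi)}$ is not a root of unity. By the Gelfond–Schneider theorem, recalled in Section 5.3, it is transcendental. ∎

## 5. Cycles

For prime length, the proof in [9] combines Haagerup's finiteness theorem for cyclic roots [12] with the Gelfond–Schneider theorem. Finiteness fails for general lengths. We replace it by a valuation argument which, like Haagerup's proof, produces a vector violating an uncertainty principle.

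Let $n>3$ be odd, and suppose that $C_n$ admits uniform mixing at time $t$. Then $t\ne0$. For $j\in\mathbb Z_n$, put
$$\lambda_j=\zeta^j+\zeta^{-j},\qquad\varphi_j=e^{it\lambda_j},\qquad\psi_j=\varphi_j^{-1}.$$
Bentness says that
$$\hat\varphi(k)\,\hat\psi(-k)=n\qquad(k\in\mathbb Z_n).\tag{4}$$

For a prime $p\mid n$, call a coset of the minimal ideal $(n/p)\mathbb Z_n$ a *$p$-line*. The $\lambda_j$ sum to zero over each $p$-line $\ell$, so
$$\prod_{j\in\ell}\varphi_j=1.\tag{5}$$
Call $A\subseteq\mathbb Z_n$ *thin* if, for every prime $p\mid n$, it has at most $(p-1)/2$ points on each $p$-line.

Let $L=\overline{\mathbb Q}(\varphi_j:j\in\mathbb Z_n)$. For $\Omega\subseteq\mathbb Z_n$, let $L_\Omega=\overline{\mathbb Q}(\varphi_j:j\notin\Omega)$. Rational linear relations among the $\lambda_j$ give multiplicative relations among the $\varphi_j$, so
$$\operatorname{trdeg}L_\Omega\le\dim_{\mathbb Q}\operatorname{span}\{\lambda_j:j\notin\Omega\}.\tag{6}$$

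### 5.1 A vector with small Fourier support

**Lemma 5.** *If $L$ is not algebraic over $L_\Omega$, then there are a thin set $A\subseteq\Omega$ and a nonzero $x:\mathbb Z_n\to\overline{\mathbb Q}$ such that*
$$\operatorname{supp}x\subseteq A,\qquad|\operatorname{supp}\hat x|\le|A|.$$

*Proof.* Some $\varphi_j$ is transcendental over $L_\Omega$. Extend the $\varphi_j$-adic valuation of $L_\Omega(\varphi_j)$ to a valuation $v$ of $L$, with valuation ring $\mathcal O$. Since $v$ is trivial on $L_\Omega$, the residue field $\kappa$ contains $\overline{\mathbb Q}$.

Let $\mu=\max_j|v(\varphi_j)|>0$. Equations (4) and (5) are symmetric in $\varphi$ and $\psi$. Exchanging them if necessary, we may assume that
$$A=\{j:v(\varphi_j)=-\mu\}$$
is nonempty. Clearly $A\subseteq\Omega$. By (5), the valuations on a $p$-line sum to zero, and each is at most $\mu$. So at most $p/2$ of them equal $-\mu$. As $p$ is odd, $A$ is thin.

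Choose $h\in A$ and put $f=\varphi/\varphi_h$. Both $f$ and $\hat f$ have entries in $\mathcal O$. The reduction $\bar f\in\kappa^n$ has support $A$. Let $B$ be the support of its Fourier transform, and put
$$X=\{x\in\overline{\mathbb Q}^{\,n}:\operatorname{supp}x\subseteq A,\ \operatorname{supp}\hat x\subseteq B\}.$$
The linear equations defining $X$ have coefficients in $\overline{\mathbb Q}$, and $\bar f$ satisfies them. So $\bar f$ is a $\kappa$-linear combination of elements of $X$. In particular, $X\ne0$.

Lift the coefficients of this combination to $\mathcal O$. We obtain $g\in\mathcal O^n$ with $\bar g=\bar f$, $\operatorname{supp}g\subseteq A$ and $\operatorname{supp}\hat g\subseteq B$. Parseval's identity and (4) give
$$\sum_j\frac{g_j}{\varphi_j}=\frac1n\sum_k\hat g(k)\hat\psi(-k)=\sum_k\frac{\hat g(k)}{\hat\varphi(k)}.$$
Multiplying by $\varphi_h$, we get
$$\sum_{j\in A}\frac{g_j}{f_j}=\sum_{k\in B}\frac{\hat g(k)}{\hat f(k)}.$$
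Every denominator here is a unit of $\mathcal O$, and every term reduces to $1$. Since $\kappa$ has characteristic zero, $|A|=|B|$. Any nonzero $x\in X$ now has the required properties. ∎

### 5.2 An uncertainty principle

The next lemma adapts Frenkel's proof of Chebotarev's theorem [8].

**Lemma 6.** *Let $N=p^a$ and $P=N/p$, and let $1\le s<p$. Let $x:\mathbb Z_N\to\overline{\mathbb Q}$ be nonzero.*

1. *If $x$ has at most $s$ nonzero entries on each coset of $P\mathbb Z_N$, then $|\operatorname{supp}\hat x|\ge N-Ps+1$.*
2. *If one of these cosets is allowed $s+1$ nonzero entries, then $|\operatorname{supp}\hat x|\ge N-Ps$.*

*Proof.* Work in a number field containing the $x_j$ and the $N$th roots of unity, and fix a prime above $p$. Scale $x(T)=\sum_{j=0}^{N-1}x_jT^j$ so that it is integral at this prime and has nonzero reduction $\bar x(T)$. Every $N$th root of unity reduces to $1$. So if $\hat x$ has $z$ zeros, then $(T-1)^z$ divides $\bar x$.

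Write
$$\bar x(T)=\sum_{h=0}^{P-1}T^hf_h(T^P),\qquad\deg f_h<p.$$
The terms of $f_h$ come from the coset $h+P\mathbb Z_N$. If $z\ge Ps$, then $(T^P-1)^s$ divides $\bar x$, and hence $(Y-1)^s$ divides every $f_h(Y)$.

A nonzero polynomial $\sum c_eY^e$ of degree less than $p$ that is divisible by $(Y-1)^u$ has more than $u$ terms. Indeed, $\sum_ec_ee^l=0$ for $0\le l<u$, and the exponents $e$ are distinct modulo $p$. With at most $u$ terms, this would contradict the nonvanishing of a Vandermonde determinant.

In case 1, $z\ge Ps$ would therefore force $\bar x=0$. In case 2, it forces $\bar x=T^hf_h(T^P)$ for the exceptional coset. Then $f_h$ vanishes at $1$ to order at most $s$, so $z\le Ps$. ∎

### 5.3 Transcendence results

We use two published theorems.

**Gelfond–Schneider.** If $z\ne0$ is complex and $\beta$ is an algebraic irrational, then $e^z$ and $e^{\beta z}$ are not both algebraic.

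**Diaz** (a special case of [7]). Let $D\ge3$, and let $u_1,\dots,u_D,v_1,\dots,v_D\in\mathbb C$. Suppose there are $c,C>0$ such that, for all nonzero $h\in\mathbb Z^D$, both $|\sum h_ju_j|$ and $|\sum h_jv_j|$ are at least $c\,(\max|h_j|)^{-C}$. Then
$$\operatorname{trdeg}\mathbb Q(e^{u_jv_l}:1\le j,l\le D)\ge\lfloor D/2\rfloor.$$

From now on, let $D=[\mathbb Q(\lambda_1):\mathbb Q]$. The $\lambda_j$ span $\mathbb Q(\lambda_1)$ over $\mathbb Q$, so $e^{it\beta}$ is algebraic over $L$ for every $\beta\in\mathbb Q(\lambda_1)$.

Take $u_j=\lambda_1^{j-1}$ and $v_j=it\lambda_1^{j-1}$. Diaz's hypothesis holds because a nonzero algebraic integer has norm at least $1$ in absolute value. Therefore
$$\operatorname{trdeg}L\ge\lfloor D/2\rfloor\qquad\text{if }D\ge3.\tag{7}$$

### 5.4 Proof of Theorem 3

**One prime divisor.** Let $n=p^a$. Since $\lambda_1/2$ is irrational, $\varphi_0$ and $\varphi_1$ are not both algebraic. Apply Lemma 5 with $\Omega=\mathbb Z_n$. Thinness gives $|A|<n/2$. But Lemma 6(1), with $s=(p-1)/2$, gives $|\operatorname{supp}\hat x|>n/2$. This is a contradiction.

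**Two prime divisors.** Let $n=p^aq^b$ with $p<q$. Put $P=p^{a-1}$ and $Q=q^{b-1}$. Then
$$D=PQ(p-1)(q-1)/2$$
is even and at least $4$. Identify $\mathbb Z_n$ with $\mathbb Z_{p^a}\times\mathbb Z_{q^b}$.

Choose $R=-R\subseteq\mathbb Z_{q^b}$ with $(q+3)/2$ points in the subgroup $Q\mathbb Z_{q^b}$ and $(q+1)/2$ points in each other coset. This is possible because the subgroup has symmetric subsets of every size up to $q$, and negation pairs off the other cosets.

The set $\mathbb Z_{p^a}\times R$ is a symmetric union of $PQ(q+1)/2+P$ $p$-lines. Only the $p$-line through $0$ is fixed by negation. Delete $(P-1)/2$ pairs of opposite $p$-lines, and call the remaining set $\Omega$. Then $\Omega$ consists of $PQ(q+1)/2+1$ $p$-lines, and its complement consists of $PQ(q-1)/2-1$.

The $\lambda_j$ on a pair of opposite $p$-lines span a space of dimension at most $p-1$. Those on the $p$-line through $0$ span a space of dimension at most $(p-1)/2$. By (6) and (7),
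$$\operatorname{trdeg}L_\Omega\le\frac{p-1}2\left(\frac{PQ(q-1)}2-1\right)<\frac D2\le\operatorname{trdeg}L.$$
So Lemma 5 supplies $A\subseteq\Omega$ and $x$. Thinness gives
$$|A|\le\frac{p-1}2\left(\frac{PQ(q+1)}2+1\right).\tag{8}$$

We bound the support of $\hat x$ one coordinate at a time, as in Meshulam [16]. Let $x'(k,y)$ be the transform of $x$ in the first coordinate. Apply Lemma 6(1), with $s=(p-1)/2$, to a nonzero slice $x(\cdot,y)$. It shows that $x'(k,\cdot)\ne0$ for at least $P(p+1)/2+1$ values of $k$.

Each such function $x'(k,\cdot)$ is supported in $R$. By Lemma 6(2), with $s=(q+1)/2$, its transform has at least $Q(q-1)/2$ nonzero entries. Hence
$$|\operatorname{supp}\hat x|\ge\left(\frac{P(p+1)}2+1\right)\frac{Q(q-1)}2.\tag{9}$$
The right side of (9) exceeds the right side of (8) by
$$\tfrac12\bigl(PQ(q-p)+Q(q-1)-(p-1)\bigr)>0.$$
This contradicts Lemma 5 and proves part 1.

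**More prime divisors, assuming Schanuel's conjecture.** The conjecture asserts that $\mathbb Q(v_1,\dots,v_D,e^{v_1},\dots,e^{v_D})$ has transcendence degree at least $D$ whenever the $v_j$ are linearly independent over $\mathbb Q$. With $v_j=it\lambda_1^{j-1}$, it gives $\operatorname{trdeg}L\ge D-1$.

Suppose that $n$ has $\nu\ge3$ prime divisors, the largest being $p$. Decompose $\mathbb Z_n$ into its primary components. Let $H$ be the subgroup of order $p$. For each other prime $q\mid n$, choose an element $c_q$ of order $q$, and put
$$\Omega=H\times\prod_{q\ne p}\{c_q,-c_q\}.$$

Let $g$ be a rational function on the $p$-component that is supported in $H$, has sum zero, and satisfies $g(-j)=(-1)^{\nu-1}g(j)$. These functions form a space of dimension $(p-1)/2\ge2$. The function
$$\theta=g\otimes\bigotimes_{q\ne p}\bigl(1_{\{c_q\}}-1_{\{-c_q\}}\bigr)$$
is even and supported in $\Omega$.

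In a cyclotomic field of prime power order, the linear relations among the roots of unity are spanned by the sums over cosets of the subgroup of prime order. Each factor of $\theta$ annihilates these relations. Since $\mathbb Q(\zeta)$ is the tensor product of these fields, $\zeta^j\mapsto\theta(j)$ defines a $\mathbb Q$-linear functional on $\mathbb Q(\zeta)$.

This functional sends $\lambda_j$ to $2\theta(j)$, which vanishes outside $\Omega$. As $g$ varies, (6) gives $\operatorname{trdeg}L_\Omega\le D-2$. So Lemma 5 supplies $A$ and $x$, with $|A|\le2^{\nu-1}(p-1)/2$.

Transform $x$ one coordinate at a time as before, beginning with $p$. By Lemma 6(1), more than $p/2$ frequencies in the first coordinate leave a nonzero function of the remaining coordinates. At each later coordinate, Lemma 6(1) with $s=2$ at least doubles the number of such frequency tuples. Thus $|\operatorname{supp}\hat x|>2^{\nu-1}p/2>|A|$, a contradiction. ∎

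## References

1. A. Ahmadi, R. Belk, C. Tamon, C. Wendler, On mixing in continuous-time quantum walks on some circulant graphs, *Quantum Inf. Comput.* 3 (2003), 611–618.
2. E. Byrne, M. Kiermaier, A. Sneyd, Properties of codes with two homogeneous weights, *Finite Fields Appl.* 18 (2012), 711–727.
3. X. Cao, J. Wan, K. Feng, Some results on uniform mixing on abelian Cayley graphs, arXiv:1911.07495. One version is titled *Uniform mixing on integral abelian Cayley graph*.
4. X. Cao, C. Zhu, Uniform mixing and ε-uniform mixing on cycles, arXiv:2607.04207.
5. A. Chan, Complex Hadamard matrices, instantaneous uniform mixing and cubes, *Algebr. Comb.* 3 (2020), 757–774.
6. G. Coutinho, K. Guo, Selected open problems in continuous-time quantum walks, arXiv:2404.02236.
7. G. Diaz, Grands degrés de transcendance pour des familles d'exponentielles, *J. Number Theory* 31 (1989), 1–23. See also M. Waldschmidt, Chapter 14 of *Introduction to Algebraic Independence Theory*, Lecture Notes in Math. 1752, Springer, 2001.
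8. P. E. Frenkel, Simple proof of Chebotarev's theorem on roots of unity, arXiv:math/0312398.
9. C. Godsil, N. Mullin, A. Roy, Uniform mixing and association schemes, *Electron. J. Combin.* 24(3) (2017), P3.22.
10. C. Godsil, H. Zhan, Uniform mixing on Cayley graphs, *Electron. J. Combin.* 24(3) (2017), P3.20.
11. A. Gray, P. Patel, I. Young, The cycle $C_9$ does not admit uniform mixing, arXiv:2607.28345.
12. U. Haagerup, Cyclic $p$-roots of prime length $p$ and related complex Hadamard matrices, arXiv:0803.2629.
13. T. Honold, Characterization of finite Frobenius rings, *Arch. Math.* 76 (2001), 406–415.
14. M. Kang, Moment methods for uniform average mixing on strongly regular graphs, arXiv:2610.10017.
15. P. V. Kumar, R. A. Scholtz, L. R. Welch, Generalized bent functions and their properties, *J. Combin. Theory Ser. A* 40 (1985), 90–107.
16. R. Meshulam, An uncertainty inequality for finite abelian groups, *European J. Combin.* 27 (2006), 63–67.
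17. N. Mullin, *Uniform Mixing of Quantum Walks and Association Schemes*, Ph.D. thesis, University of Waterloo, 2013.
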